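\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\D}{\mathbb D}
\newcommand{\dd}{\mathrm d}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\fq}{\mathfrak q}
\numberwithin{equation}{section}

\title[Singular values of sums of composition operators]
{Singular values of differences and sums of composition operators on Bergman and Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the singular values of a difference of composition operators on a standard weighted Bergman space, up to a constant factor and a constant dilation of the index.
The answer involves only the joint pullback measure and finite Blaschke products.
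We do the same for every finite sum of weighted composition operators, using an explicit measure that records the cancellation between the terms.
It follows that the local densities of this measure characterize membership in every symmetric quasi-Banach ideal.
This contains the Schatten and weak Schatten criteria of Ai and Yang, and gives corresponding criteria for linear combinations of composition operators on Hardy and Dirichlet spaces.
\end{abstract}

\maketitle

\section{Introduction and main results}

Write $\D$ for the open unit disk and $H(\D)$ for the holomorphic functions on it.
Each holomorphic map $\varphi:\D\to\D$ induces a composition operator $C_\varphi f=f\circ\varphi$, and a basic problem is to read the size of this operator from its symbol; see \cite{CM}.
When several such operators are combined, they may cancel, and one has to measure what is left.

At the level of compactness, this problem goes back to Shapiro and Sundberg \cite{SS}.
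Moorhouse \cite{Mo} described the compact differences on weighted Bergman spaces.
Saukko \cite{Sa} and Koo and Wang \cite{KW} gave criteria in which the pseudohyperbolic distance between the symbols acts as a weight.
Choe, Koo and Wang \cite{CKW} characterized compact linear combinations on Bergman spaces, and Choe, Choi, Koo and Yang \cite{CCKY} treated weighted differences and deduced a criterion on the Hardy space.
For recent essential norm estimates on Hardy spaces, see Li and Shi \cite{LS}.

Less is known about the decay of singular values.
Hilbert--Schmidt differences on Bergman spaces were described in \cite{CHK}.
Choe, Choi, Koo and Park found a condition on local densities that characterizes Schatten $p$-class differences when $p\ge2$; see the account in \cite[Section~1]{AY}.
Ai and Yang \cite{AY} proved that it characterizes them for all $p>0$, and obtained the analogue for weak Schatten classes.
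For two weighted terms, Du, Tong and Yang \cite{DTY} have conditions that are sufficient for $p>0$ and necessary for $p\ge2$; see \cite{HY} for the ball.
On the Hardy space, Bayart, Gilmore and \c{S}ahin \cite{BGS} gave upper and lower bounds for the approximation numbers of differences.
The theorems of \cite{AY} are the starting point of this paper.
They concern two unweighted terms and decay of power type.
We estimate each singular value from both sides, with no assumption on the rate of decay, and for any finite number of weighted terms.

For a single Carleson embedding, the Schatten criterion is due to Luecking \cite{Lu87}, and El-Fallah and El Ibbaoui \cite{EE} proved more general trace estimates.
On Hardy spaces, widths of restriction operators were expressed through Blaschke products by Fisher and Micchelli \cite{FM} and by Fisher and Stessin \cite{FS}.
Blaschke products were used to bound approximation numbers of one composition operator from above in \cite{LQR}.
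The quantity $\kappa_n$ below is modeled on these works.

We now fix the spaces and ideals.
Let $\alpha>-1$, and put
\[
\beta=\alpha+2,\qquad \Delta(z)=1-|z|^2,\qquad
\dd A_\alpha=(\alpha+1)\Delta^\alpha\,\dd A,
\]
where $\dd A$ is normalized area measure.
The Bergman space is $A^2_\alpha=H(\D)\cap L^2(\dd A_\alpha)$.
For a bounded operator $T$ between Hilbert spaces, let $s(T)=(s_n(T))_{n\ge1}$, where
\[
s_n(T)=\inf\{\|T|_V\|:V\text{ a closed subspace of codimension less than }n\}.
\]
These are the singular values when $T$ is compact.
For a countable family $x=(x_j)$, put $x_n^*=\inf\{t\ge0:\#\{j:|x_j|>t\}<n\}$.
A \emph{symmetric quasi-Banach sequence space} is a nonzero quasi-Banach space $\cE\subset\ell^\infty$ such that $y\in\cE$ and $x^*\le y^*$ imply $x\in\cE$ and $\|x\|_\cE\le\|y\|_\cE$.
The ideal $S_\cE$ consists of the operators with $s(T)\in\cE$, and $\|T\|_{S_\cE}=\|s(T)\|_\cE$.
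The choices $\ell^p$ and $\ell^{p,\infty}$ give the Schatten and weak Schatten classes.
Lorentz, Orlicz and Marcinkiewicz spaces are further examples.

Let $\sigma_a(z)=(a-z)/(1-\overline az)$, $\rho(a,z)=|\sigma_a(z)|$, $d=\operatorname{arctanh}\rho$, and $B(a,r)=\{z:d(a,z)<r\}$.
Fix $r>0$ and a lattice $\{a_j\}$, meaning a maximal $r$-separated set for $d$.
Let $\cB_n$ be the set of finite Blaschke products of degree at most $n$, including the unimodular constants.
For a positive Borel measure $\mu$ on $\D$, define
\begin{equation}\label{eq:kappa}
m_j(\mu)=\frac{\mu(B(a_j,r))}{\Delta(a_j)^\beta},\qquad
\kappa_{n+1}(\mu)=\inf_{\Theta\in\cB_n}\sup_j m_j(|\Theta|^2\mu)^{1/2}\quad(n\ge0).
\end{equation}
Write $\kappa(\mu)=(\kappa_n(\mu))_{n\ge1}$, and let $J_\mu:A^2_\alpha\to L^2(\mu)$ be the embedding.

Unless otherwise stated, the constants $c,C>0$, and those implicit in $\lesssim$ and $\asymp$, depend only on $\alpha$, $r$, and the number $N$ of terms in the sum.
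We take $C$ to be an integer when it occurs in an index.
For nonincreasing sequences, $x\preceq y$ means that
\[
x_{Cn+1}\le Cy_{n+1}\qquad\text{for all }n\ge0,
\]
and $x\approx y$ means that $x\preceq y\preceq x$.
Both relations are transitive.

Our first result concerns the operator studied in \cite{AY}.

\begin{theorem}\label{thm:diff}
Let $\varphi,\psi$ be holomorphic self-maps of $\D$, and let
\[
\mu(E)=\int_\D\rho(\varphi,\psi)^2\bigl(\mathbf 1_E(\varphi)+\mathbf 1_E(\psi)\bigr)\,\dd A_\alpha .
\]
Then, on $A^2_\alpha$,
\[
s(C_\varphi-C_\psi)\approx\kappa(\mu)\approx s(J_\mu).
\]
\end{theorem}

Theorem~\ref{thm:diff} is a special case of a result on arbitrary finite sums.
Let $(X,\nu)$ be a $\sigma$-finite measure space, let $u_k:X\to\mathbb C$ and $\varphi_k:X\to\D$ be measurable, and put
\begin{equation}\label{eq:T}
Tf=\sum_{k=1}^Nu_k\cdot(f\circ\varphi_k),\qquad f\in H(\D).
\end{equation}
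Given $z_1,\dots,z_N\in\D$ and $0<\varepsilon\le1/2$, join two indices $i,i'$ when $\rho(z_i,z_{i'})<\varepsilon$.
The components of this graph are the \emph{$\varepsilon$-clusters}.
A \emph{cluster} is an $\varepsilon$-cluster for some such $\varepsilon$.
At each point of $X$, take $z_i=\varphi_i$ and define
\begin{equation}\label{eq:w}
w_k=\min_{\substack{S\text{ a cluster}\\ k\in S}}\ \max_{0\le l<N}
\Bigl|\sum_{i\in S}u_i\,\sigma_{z_k}(z_i)^l\Bigr|,
\end{equation}
with $0^0=1$.
The measure associated with the sum \eqref{eq:T} is
\begin{equation}\label{eq:muT}
\mu_T(E)=\sum_{k=1}^N\int_Xw_k^2\,\mathbf 1_E(\varphi_k)\,\dd\nu .
\end{equation}

\begin{theorem}\label{thm:sum}
The operator $T:A^2_\alpha\to L^2(\nu)$ is bounded if and only if $\sup_jm_j(\mu_T)<\infty$.
In that case
\[
s(T)\approx\kappa(\mu_T)\approx s(J_{\mu_T}).
\]
In particular, $|T|$ and $|J_{\mu_T}|$ belong to the same two-sided ideals of operators on $A^2_\alpha$.
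\end{theorem}

For quasi-Banach ideals, the Blaschke products can be eliminated.

\begin{theorem}\label{thm:ideal}
Let $T:A^2_\alpha\to L^2(\nu)$ be a bounded operator of the form \eqref{eq:T}, and put $x_j=m_j(\mu_T)^{1/2}$.
\begin{enumerate}
\item[(i)] $x^*\preceq s(T)$.
\item[(ii)] For every symmetric quasi-Banach sequence space $\cE$, one has $T\in S_\cE$ if and only if $x\in\cE$.
Moreover, $\|T\|_{S_\cE}\asymp\|x\|_\cE$, with constants depending also on $\cE$.
\item[(iii)] If $x_n^*\le Kx_{2n}^*$ for all $n$, then $s_n(T)\asymp x_n^*$, with constants depending also on $K$.
\end{enumerate}
\end{theorem}

Theorems 1.1 and 1.2 of \cite{AY} are part (ii) for $T=C_\varphi-C_\psi$ and $\cE=\ell^p$ or $\ell^{p,\infty}$.

Because weights are allowed, we can also reach spaces defined by derivatives, as was done for compactness in \cite{CCKY}.
Let $\mathcal D_\alpha$ be the space of $f\in H(\D)$ with $\|f\|^2=|f(0)|^2+\|f'\|_{A^2_\alpha}^2<\infty$.
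Thus $\mathcal D_0$ is the Dirichlet space, and $\mathcal D_1$ is the Hardy space $H^2$ with an equivalent norm.

\begin{theorem}\label{thm:hardy}
Let $\Phi=\sum_{k=1}^Nc_kC_{\varphi_k}$, with $c_k\in\mathbb C$ and holomorphic self-maps $\varphi_k$ of $\D$.
Let $\mu$ be the measure \eqref{eq:muT} for $u_k=c_k\varphi_k'$ and $\dd\nu=\dd A_\alpha$.
Then $\Phi$ is bounded on $\mathcal D_\alpha$ if and only if $\sup_jm_j(\mu)<\infty$.
In that case
\[
(s_{n+1}(\Phi))_{n\ge1}\preceq\kappa(\mu)\preceq s(\Phi),
\]
and, for every $\cE$ as above, $\Phi\in S_\cE$ if and only if $(m_j(\mu)^{1/2})\in\cE$.
For $C_\varphi-C_\psi$ on $H^2$, these assertions hold with $\beta=3$ and
\begin{equation}\label{eq:hardy}
\begin{aligned}
\mu(E)={}&\int_{\varphi^{-1}(E)}\bigl(\rho(\varphi,\psi)|\varphi'|+\min\{|\varphi'|,|\varphi'-\psi'|\}\bigr)^2\,\dd A_1\\
&+\int_{\psi^{-1}(E)}\bigl(\rho(\varphi,\psi)|\psi'|+\min\{|\psi'|,|\varphi'-\psi'|\}\bigr)^2\,\dd A_1 .
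\end{aligned}
\end{equation}
\end{theorem}

The main difficulty is the lower bound for $s(T)$.
In \cite{AY}, a Taylor remainder is absorbed in the quasi-norm of the ideal, on a lattice whose mesh depends on $p$.
We have no quasi-norm in which to absorb an error, and we use multiplication instead.
If $T$ is small on a subspace of codimension $n$, random multipliers show that a localized quadratic form is small on a subspace of codimension $O(n)$ of a slightly smaller Bergman space.
The Borsuk--Ulam theorem then yields a Blaschke product that makes the local densities small on average.
Finally, $O(n)$ further zeros make all of them small.

Section~\ref{sec:local} contains the lattice estimates and the two pointwise properties of the weights $w_k$.
Section~\ref{sec:tools} treats random multipliers and finite Blaschke products.
The lower bounds are proved in Section~\ref{sec:nec}.
Section~\ref{sec:suff} contains the upper bound, the proofs of the four theorems, and some examples.

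\section{Clusters and local tests}\label{sec:local}

This section shows that the weights $w_k$ control a sum of $N$ point evaluations from above and from below.
From now on,
\[
\gamma=\min\Bigl\{\frac12,\frac{\alpha+1}4\Bigr\},\qquad
b=\frac\beta2-\gamma>\frac12,\qquad
H=A^2_\alpha,\qquad H'=A^2_{\alpha-2\gamma}=A^2_{2b-2}.
\]
We also put $R=N+r+1$ and $|f|_a=\sup_{B(a,R)}|f|$.

\subsection{Lattices and kernel sums}

We use the following standard facts; see \cite[Chapter~4]{Zhu}.
If $d(a,a')$ is bounded by a fixed constant, then
\begin{equation}\label{eq:comp}
\Delta(a)\asymp\Delta(a')\asymp|1-\overline aa'|,\qquad
|1-\overline az|\asymp|1-\overline{a'}z|\quad(|z|\le1).
\end{equation}
The invariant measure $\dd\lambda=\Delta^{-2}\dd A$ satisfies $\lambda(B(a,t))=\sinh^2t$.
Hence a disk of fixed radius contains a bounded number of lattice points.

Choose a Borel partition of $\D$ into cells $Q_j$ with $B(a_j,r/2)\subset Q_j\subset B(a_j,r)$, and put
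\[
q_j(\mu)=\Delta(a_j)^{-\beta}\mu(Q_j).
\]
Then $m_j(\mu)\le C\max\{q_i(\mu):d(a_i,a_j)<2r\}$.
Therefore, for all $\mu$ and all $t>0$,
\begin{equation}\label{eq:cells}
\sup_jm_j(\mu)\le C\sup_jq_j(\mu),\qquad
\#\{j:m_j(\mu)>Ct\}\le C\,\#\{j:q_j(\mu)>t\}.
\end{equation}
For $s>1$ and $v>0$, we have
\begin{equation}\label{eq:FR}
\sum_j\frac{\Delta(a_j)^s}{|1-\overline{a_j}z|^{s+v}}
\lesssim\int_\D\frac{\Delta(\xi)^{s-2}}{|1-\overline\xi z|^{s+v}}\,\dd A(\xi)
\lesssim\Delta(z)^{-v},
\end{equation}
with constants depending also on $s$ and $v$.
The first inequality follows from \eqref{eq:comp}, and the second is the Forelli--Rudin estimate \cite[Lemma~3.10]{Zhu}.

\begin{lemma}\label{lem:g}
The lattice indices can be divided into at most $C$ classes with the following property.
For every finite subset $F$ of one class, there is $g_F\in H'$ such that
\[
|g_F|\le C\Delta^{-b}\ \text{ on }\D,\qquad
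|g_F|\ge c\Delta(a_j)^{-b}\ \text{ on }Q_j\ \ (j\in F),\qquad
\|g_F\|_{H'}^2\le C|F|.
\]
\end{lemma}

\begin{proof}
For any $R_0>r$, greedy coloring divides the lattice into $R_0$-separated classes, whose number is bounded in terms of $R_0$ and $r$.
For $F$ in one class, put
\[
g_F(z)=\sum_{i\in F}\frac{\Delta(a_i)^2}{(1-\overline{a_i}z)^{b+2}}.
\]
The first estimate follows from \eqref{eq:FR}.
Since $b>1/2$, \eqref{eq:FR} also gives
\begin{equation}\label{eq:half}
\sum_i\frac{\Delta(a_i)^{3/2}}{|1-\overline{a_i}z|^{b+1}}\le C\Delta(z)^{1/2-b}.
\end{equation}
Let $j\in F$ and $z\in Q_j$.
The $j$th term of $g_F(z)$ has modulus at least $c\Delta(z)^{-b}$.
For $i\in F\setminus\{j\}$,
\[
\frac{\Delta(a_i)^{1/2}\Delta(z)^{1/2}}{|1-\overline{a_i}z|}=\frac1{\cosh d(a_i,z)}\le2e^{r-R_0}.
\]
By \eqref{eq:half}, the other terms contribute at most $Ce^{-R_0}\Delta(z)^{-b}$, with $C$ independent of $R_0$.
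Fixing $R_0$ large gives the second estimate.

Finally, Cauchy--Schwarz and \eqref{eq:half} give
\[
|g_F(z)|^2\Delta(z)^{2b-2}\le C\sum_{i\in F}\Delta(a_i)^{5/2}\frac{\Delta(z)^{b-3/2}}{|1-\overline{a_i}z|^{b+3}}.
\]
Each term has integral at most $C$, by \eqref{eq:FR} with $s=b+1/2$ and $v=5/2$.
\end{proof}

\subsection{Sums of point evaluations}

Fix points $z_1,\dots,z_N\in\D$, not necessarily distinct, and numbers $u_1,\dots,u_N\in\mathbb C$.
For $S\subset\{1,\dots,N\}$, put
\[
L_Sf=\sum_{i\in S}u_if(z_i),\qquad
\|L_S\|_*=\sup\{|L_Sf|:f\in H(\D),\ |f|\le1\text{ on }\D\},
\]
and let $L=L_{\{1,\dots,N\}}$.
No constant below depends on the $z_i$ or the $u_i$.

Two clusters are either disjoint or nested, and the maximal clusters are the $\frac12$-clusters.
Every cluster has $d$-diameter less than $N$.
Thus, if a cluster contains $k$ and $d(a,z_k)<r$, then all its points lie in $B(a,R-1)$.
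A nonempty set $S$ is a cluster exactly when
\[
\varepsilon_S=\min\bigl(\{1/2\}\cup\{\rho(z_i,z_{i'}):i\in S,\ i'\notin S\}\bigr)
\]
is positive and $S$ is connected in the graph with parameter $\varepsilon_S$.
This is a Borel condition on the points, so the functions $w_k$ in \eqref{eq:muT} are measurable.

\begin{lemma}\label{lem:newton}
Suppose that $S\ne\emptyset$ and $z_i\in B(a,R-1)$ for $i\in S$.
For every $f\in H(\D)$, there is a polynomial $P$ of degree less than $|S|$, with coefficients bounded by $C|f|_a$, such that $P(\sigma_a(z_i))=f(z_i)$ for $i\in S$.
Consequently,
\begin{equation}\label{eq:moments}
\|L_S\|_*\asymp\max_{0\le l<N}|L_S(\sigma_a^l)|,\qquad
|L_Sf|\le C\|L_S\|_*|f|_a .
\end{equation}
\end{lemma}

\begin{proof}
List the points $\sigma_a(z_i)$, $i\in S$, as $\zeta_1,\dots,\zeta_{|S|}$.
The Newton interpolation polynomial of $f\circ\sigma_a$ is
\[
P(\zeta)=\sum_{m=1}^{|S|}\biggl(\frac1{2\pi\mathrm i}\int_{|\xi|=\tanh R}
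\frac{f(\sigma_a(\xi))\,\dd\xi}{\prod_{i\le m}(\xi-\zeta_i)}\biggr)\prod_{i<m}(\zeta-\zeta_i).
\]
This formula allows repeated nodes.
Since $|\zeta_i|<\tanh(R-1)$, it gives the coefficient bound.
Hence $|L_Sf|=|L_S(P\circ\sigma_a)|\le C|f|_a\max_{l<N}|L_S(\sigma_a^l)|$.
As $|L_S(\sigma_a^l)|\le\|L_S\|_*$, both parts of \eqref{eq:moments} follow.
\end{proof}

Taking $a=z_k$, we obtain
\begin{equation}\label{eq:wnorm}
w_k\asymp\min\{\|L_S\|_*:S\text{ a cluster},\ k\in S\}.
\end{equation}
The next lemma is the source of all our upper bounds.

\begin{lemma}\label{lem:upper}
If $f,h\in H(\D)$ and $|h|\le1$ on $\D$, then
\[
|L(h^Nf)|\le C\sum_{k=1}^Nw_k\,|h(z_k)|\,|f|_{z_k}.
\]
\end{lemma}

\begin{proof}
It suffices to estimate $L_M(h^Nf)$ for each maximal cluster $M$.
Relabel the points so that $M=\{1,\dots,m\}$ and $|h(z_1)|\ge\dots\ge|h(z_m)|$.
By \eqref{eq:wnorm}, each $k\in M$ lies in a cluster $S_k\subset M$ with $\|L_{S_k}\|_*\le Cw_k$.
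Put
\[
U_0=\emptyset,\qquad U_k=S_1\cup\dots\cup S_k,\qquad Y_k=U_k\setminus U_{k-1}.
\]
Since clusters are nested or disjoint, $U_k$ is a disjoint union of some of the sets $S_1,\dots,S_k$.
Thus
\[
\|L_{Y_k}\|_*\le\|L_{U_k}\|_*+\|L_{U_{k-1}}\|_*\le C\sum_{i\le k}w_i .
\]
The sets $Y_k$ partition $M$.
Also $Y_k\subset\{k,\dots,m\}$, so $|h(z_i)|\le|h(z_k)|$ for $i\in Y_k$.
The function
\[
h_k=h^N-h^{N-|Y_k|}\prod_{i\in Y_k}\bigl(h-h(z_i)\bigr)
\]
agrees with $h^N$ at $z_i$ for $i\in Y_k$.
Expanding the product shows that $|h_k|\le2^N|h(z_k)|$ on $\D$.
We may apply \eqref{eq:moments} to $Y_k$ with $a=z_i$ for any $i\in M$.
Therefore
\[
|L_{Y_k}(h^Nf)|=|L_{Y_k}(h_kf)|
\le C|h(z_k)|\Bigl(\sum_{i\le k}w_i\Bigr)\min_{i\in M}|f|_{z_i}
\le C\sum_{i\le k}w_i|h(z_i)|\,|f|_{z_i}.
\]
Now sum over $k$.
\end{proof}

\subsection{Local testing}

For the opposite direction, we use the functions
\[
e_{a,l}(z)=\Bigl(\frac{\Delta(a)}{1-\overline az}\Bigr)^2\sigma_a(z)^l,\qquad 0\le l<N.
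\]
They take the place of the two test kernels in \cite[Lemma~2.4]{AY}.
We need the tests to remain effective after multiplication by a function $h$ that may have zeros near $a$.

\begin{lemma}\label{lem:isolate}
Let $S$ be an $\varepsilon$-cluster whose points lie in $B(a,R-1)$.
Suppose that $h\in H(\D)$, $|h|_a\le1$, and $|h(z_i)|\ge\varepsilon$ for $i\in S$.
Then
\[
\|L_S\|_*\le C\varepsilon^{-N^2}\max_{0\le l<N}|L(he_{a,l})|.
\]
\end{lemma}

\begin{proof}
Put $\zeta_i=\sigma_a(z_i)$ and
\[
\Pi(\zeta)=\prod_{i'\notin S}(\zeta-\zeta_{i'}),\qquad G=h\,e_{a,0}\,(\Pi\circ\sigma_a).
\]
For $i\in S$ and $i'\notin S$, we have $|\zeta_i-\zeta_{i'}|=\rho(z_i,z_{i'})|1-\overline{\zeta_i}\zeta_{i'}|\ge c\varepsilon$, because $|\zeta_i|<\tanh(R-1)$.
Since $|e_{a,0}|\asymp1$ on $B(a,R)$, it follows that
\[
|G|_a\le C,\qquad |G(z_i)|\ge c\varepsilon^N\quad(i\in S),\qquad G(z_{i'})=0\quad(i'\notin S).
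\]
The function
\[
\widetilde G=\frac1G\Bigl(1-\prod_{i\in S}\Bigl(1-\frac G{G(z_i)}\Bigr)\Bigr)
\]
is a polynomial in $G$, and hence is holomorphic on $\D$.
It satisfies $|\widetilde G|_a\le C\varepsilon^{-N^2}$ and $\widetilde G(z_i)=1/G(z_i)$ for $i\in S$.

Let $f\in H(\D)$ with $|f|\le1$, and let $P$ be the polynomial of Lemma~\ref{lem:newton} for $f\widetilde G$.
Then $G\cdot(P\circ\sigma_a)$ equals $f$ at the points indexed by $S$ and vanishes at the other points.
The polynomial $\Pi P=\sum_lp_l\zeta^l$ has degree less than $N$, and $|p_l|\le C\varepsilon^{-N^2}$.
The lemma follows from
\[
L_Sf=L\bigl(G\cdot(P\circ\sigma_a)\bigr)=\sum_{l<N}p_lL(he_{a,l}).\qedhere
\]
\end{proof}

We return to the operator \eqref{eq:T}.
In the next statement, the norms are taken in $L^2(\nu)$ and may be infinite.

\begin{proposition}\label{prop:test}
If $h\in H(\D)$ and $|h|_{a_j}\le1$, then
\[
\int_{Q_j}|h|^{2N^2}\,\dd\mu_T\le C\sum_{l<N}\|T(he_{a_j,l})\|^2 .
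\]
\end{proposition}

\begin{proof}
Cauchy's estimate for $h\circ\sigma_{a_j}$ gives a constant $C_1\ge1$ such that
\[
|h(z)-h(z')|\le C_1\rho(z,z'),\qquad z,z'\in B(a_j,R-1).
\]
Suppose that $z_k\in Q_j$ and $h(z_k)\ne0$.
Put $\varepsilon=|h(z_k)|/(2NC_1)$, and let $S$ be the $\varepsilon$-cluster containing $k$.
Every $i\in S$ is joined to $k$ by fewer than $N$ edges, so $|h(z_i)|\ge|h(z_k)|/2\ge\varepsilon$.
Lemma~\ref{lem:isolate} and \eqref{eq:wnorm} give
\[
w_k^2\,|h(z_k)|^{2N^2}\,\mathbf 1_{Q_j}(z_k)\le C\sum_{l<N}|L(he_{a_j,l})|^2 .
\]
This inequality is trivial if $z_k\notin Q_j$ or $h(z_k)=0$.
Apply it at each point of $X$, sum over $k$, and integrate.
\end{proof}

\section{Random multipliers and Blaschke products}\label{sec:tools}

We first transfer a bound for one singular value of $T$ to a sum of the local tests in Proposition~\ref{prop:test}.
We then relate subspaces of finite codimension to finite Blaschke products.

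\subsection{Random multipliers}

An average of forms of small rank can have large rank.
The following lemma shows that this cannot happen if each form is dominated by the average.
It plays the role that the sparse matrix estimates play in \cite{AY}.

\begin{lemma}\label{lem:average}
Let $\fq_\omega$ be nonnegative Hermitian quadratic forms on a Hilbert space, depending measurably on a point $\omega$ of a probability space.
Suppose that $\fq=\mathbb E\fq_\omega$ is bounded and that $\fq_\omega\le\Lambda\fq$ for every $\omega$.
Let $\tau>0$, and suppose that, for every $\omega$, one has $\fq_\omega(f)\le\tau\|f\|^2$ on a subspace $V_\omega$ of codimension at most $n$.
Then $\fq(f)\le2\tau\|f\|^2$ on a closed subspace of codimension at most $2\Lambda n$.
\end{lemma}

\begin{proof}
Consider the positive operator representing $\fq$, and let $W_0$ be its spectral subspace for $(2\tau,\infty)$.
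Let $W\subset W_0$ have finite dimension $m$.
Then $\fq(f)\ge2\tau\|f\|^2$ on $W$, and we use $\fq$ as the inner product of $W$.
Let $t_\omega$ be the trace of $\fq_\omega|_W$ for this inner product.
Computing in a fixed orthonormal basis gives $\mathbb Et_\omega=m$.

For a given $\omega$, choose instead a $\fq$-orthonormal basis of $W$ with at most $n$ vectors outside $V_\omega$.
A basis vector in $V_\omega$ contributes at most $1/2$ to $t_\omega$, and any other contributes at most $\Lambda$.
Thus $t_\omega\le m/2+\Lambda n$, and averaging gives $m\le2\Lambda n$.
Hence $\dim W_0\le2\Lambda n$, and $W_0^\perp$ is the required subspace.
\end{proof}

We apply this to random sums of lattice kernels, a device familiar from Luecking's work \cite{Lu93}.
Here the sums serve as multipliers from $H'$ into $H$.

\begin{proposition}\label{prop:decouple}
Let $T:H\to L^2(\nu)$ be bounded, let $n\ge0$, and let $t>s_{n+1}(T)$.
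There is a closed subspace $V'\subset H'$ of codimension at most $Cn$ such that
\begin{equation}\label{eq:q}
\fq(f):=\sum_j\sum_{l<N}\Delta(a_j)^{-2\gamma}\|T(fe_{a_j,l})\|^2\le Ct^2\|f\|_{H'}^2,\qquad f\in V'.
\end{equation}
\end{proposition}

\begin{proof}
Let $\omega=(\omega_{j,l})$ be independent symmetric random signs, and put
\[
\chi_\omega=\sum_j\sum_{l<N}\omega_{j,l}\,\Delta(a_j)^{-\gamma}e_{a_j,l}.
\]
By \eqref{eq:FR} with $s=2-\gamma$ and $v=\gamma$, the series converges absolutely and locally uniformly, and $|\chi_\omega|\le C\Delta^{-\gamma}$ for every $\omega$.
Hence $\|\chi_\omega f\|_H\le C\|f\|_{H'}$.
The forms
\[
\fq_\omega(f)=\|T(\chi_\omega f)\|^2,\qquad f\in H',
\]
are therefore uniformly bounded.
Orthogonality of the signs and Tonelli's theorem give $\mathbb E\fq_\omega=\fq$.

Choose a closed subspace $V\subset H$ of codimension at most $n$ with $\|T|_V\|\le t$.
Then $V_\omega=\{f\in H':\chi_\omega f\in V\}$ has codimension at most $n$, and $\fq_\omega(f)\le Ct^2\|f\|_{H'}^2$ on $V_\omega$.

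It remains to verify that $\fq_\omega\le C\fq$.
Let $L$ be any linear combination of $N$ point evaluations, and let $M$ be one of its maximal clusters.
Choose $j$ so that $Q_j$ contains a point of $M$.
By \eqref{eq:moments} and Lemma~\ref{lem:isolate}, applied with $h=1$ and $\varepsilon=1/2$,
\[
|L_M\chi_\omega|\le C\Delta(a_j)^{-\gamma}\|L_M\|_*\le C\Delta(a_j)^{-\gamma}\max_{l<N}|Le_{a_j,l}|.
\]
There are at most $N$ maximal clusters, so
\[
|L\chi_\omega|^2\le C\sum_j\sum_{l<N}\Delta(a_j)^{-2\gamma}|Le_{a_j,l}|^2 .
\]
At each point of $X$, use this with the points $\varphi_i$ and the coefficients $u_i\cdot(f\circ\varphi_i)$.
Integration gives $\fq_\omega(f)\le C\fq(f)$, and Lemma~\ref{lem:average} applies.
\end{proof}

\subsection{Finite Blaschke products}

Division by a Blaschke product is not uniformly bounded on Bergman spaces.
The second part of the next lemma shows that it becomes so after $O(n)$ dimensions are discarded.
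The proof rests on \eqref{eq:dynkin}, which is a form of an inequality of Dyn'kin \cite{Dy}.

\begin{lemma}\label{lem:blaschke}
Let $\Theta\in\cB_n$.
\begin{enumerate}
\item[(a)] At most $Cn$ cells $Q_j$ meet the set $\Omega=\{z\in\D:|\Theta(z)|\le1/2\}$.
\item[(b)] There is a closed subspace of $H$, of codimension at most $Cn$, each of whose elements has the form $\Theta f$ with $\|f\|_H^2\le8\|\Theta f\|_H^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both assertions are trivial for constant $\Theta$, so assume that $\Theta$ is nonconstant.
For $|\zeta|=1$ and $0<t<1$,
\[
t^{1/2}\bigl(1-|\Theta(t\zeta)|\bigr)\le\int_t^1|\Theta'(s\zeta)|\,s^{1/2}\,\dd s .
\]
Hardy's inequality on each radius, followed by integration in $\zeta$, gives
\begin{equation}\label{eq:dynkin}
\int_\D(1-|\Theta|)^2\,\dd\lambda
\le\int_\D\Bigl(\frac{1-|\Theta(z)|}{1-|z|}\Bigr)^2\dd A(z)
\le4\int_\D|\Theta'|^2\,\dd A\le4n .
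\end{equation}
If $Q_j$ meets $\Omega$, the Schwarz--Pick lemma gives $|\Theta|\le\tanh(\operatorname{arctanh}\frac12+2r)<1$ on $Q_j$.
Since $\lambda(Q_j)\ge\sinh^2(r/2)$, part (a) follows.

By \eqref{eq:dynkin}, $\lambda(\Omega)\le16n$.
The reproducing kernel of $H$ equals $\Delta^{-\beta}$ on the diagonal.
Hence the positive form $\int_\Omega|f|^2\,\dd A_\alpha$ on $H$ has trace $(\alpha+1)\lambda(\Omega)$.
It is thus at most $\frac12\|f\|_H^2$ on a closed subspace $W$ of codimension at most $32(\alpha+1)n$.
For $f\in W$,
\[
\|f\|_H^2\le4\|\Theta f\|_H^2+\tfrac12\|f\|_H^2 .
\]
So $\|f\|_H^2\le8\|\Theta f\|_H^2$, and $\Theta W$ is closed.
The space $\Theta H$ consists of the functions in $H$ that vanish at the zeros of $\Theta$, with multiplicity.
It has codimension at most $n$, so $\Theta W$ has codimension at most $Cn$.
\end{proof}

The next lemma is the Borsuk--Ulam argument of Fisher and Micchelli \cite{FM}, in the form that we need.

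\begin{lemma}\label{lem:borsuk}
If $V\subset H'$ is a closed subspace of codimension at most $n$ and $g\in H'$, then $\Theta g\in V$ for some $\Theta\in\cB_n$.
\end{lemma}

\begin{proof}
A nonzero polynomial $p$ of degree at most $n$ factors as $p=\Theta_pO_p$.
Here $\Theta_p\in\cB_n$, and $O_p$ is a polynomial of degree at most $n$ that has no zeros in $\D$ and satisfies $O_p(0)>0$.
Such a polynomial is outer, so it is determined by its boundary modulus $|p|$.
In particular, $\Theta_{-p}=-\Theta_p$.

Suppose that $p_m\to p\ne0$.
The polynomials $O_{p_m}$ form a bounded sequence.
Any limit point has boundary modulus $|p|$, has no zeros in $\D$ by Hurwitz's theorem, and is therefore positive at $0$.
Thus $O_{p_m}\to O_p$, and $\Theta_{p_m}\to\Theta_p$ pointwise on $\D$.
By dominated convergence, $\Theta_{p_m}g\to\Theta_pg$ in $H'$.

The orthogonal projection of $\Theta_pg$ onto $V^\perp$ is consequently an odd continuous function of $p$.
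It maps the unit sphere $S^{2n+1}$ of the coefficient space $\mathbb C^{n+1}$ into a space of real dimension at most $2n$.
By the Borsuk--Ulam theorem, it has a zero.
\end{proof}

\section{Necessary estimates}\label{sec:nec}

Throughout this section, $T:H\to L^2(\nu)$ is bounded and $\mu=\mu_T$.
We fix $n\ge0$ and $t>s_{n+1}(T)$.
The first step controls the average of the cell densities over an arbitrary finite set, with a degree bound that does not depend on the set.

\begin{proposition}\label{prop:mean}
There is a constant $C_0$ such that, for every finite set $F$ of lattice indices, some $\Theta\in\cB_{Cn}$ satisfies
\begin{equation}\label{eq:mean}
\sum_{j\in F}q_j(|\Theta|^2\mu)\le C_0t^2|F|.
\end{equation}
\end{proposition}

\begin{proof}
First suppose that $F$ lies in one class of Lemma~\ref{lem:g}.
Let $V'$ be the subspace of Proposition~\ref{prop:decouple}.
By Lemma~\ref{lem:borsuk}, there is $\Theta_0\in\cB_{Cn}$ with $f=\Theta_0g_F\in V'$.

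Let $j\in F$.
By Lemma~\ref{lem:g} and \eqref{eq:comp}, for a suitable constant $c_0>0$ the function $h=c_0\Delta(a_j)^bf$ satisfies $|h|_{a_j}\le1$, and $|h|\ge c|\Theta_0|$ on $Q_j$.
Proposition~\ref{prop:test} gives
\[
\int_{Q_j}|\Theta_0|^{2N^2}\,\dd\mu\le C\Delta(a_j)^{2b}\sum_{l<N}\|T(fe_{a_j,l})\|^2 .
\]
Put $\Theta=\Theta_0^{N^2}$, divide by $\Delta(a_j)^\beta=\Delta(a_j)^{2b+2\gamma}$, and sum over $j\in F$.
By \eqref{eq:q},
\[
\sum_{j\in F}q_j(|\Theta|^2\mu)\le C\fq(f)\le Ct^2\|g_F\|_{H'}^2\le Ct^2|F|.
\]
For a general $F$, apply this to its intersection with each class and multiply the resulting Blaschke products.
The number of classes is bounded, and additional factors only decrease the densities.
\end{proof}

We use Proposition~\ref{prop:mean} twice: first to count the cells of large density, and then to reduce their densities.

\begin{proposition}\label{prop:nec}
At most $Cn$ indices $j$ satisfy $m_j(\mu)>Ct^2$.
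Moreover, $\kappa_{Cn+1}(\mu)\le Ct$.
\end{proposition}

\begin{proof}
Let $F_0=\{j:q_j(\mu)>8C_0t^2\}$.
Take a finite set $F\subset F_0$, and choose $\Theta$ as in \eqref{eq:mean}.
By Lemma~\ref{lem:blaschke}(a), $|\Theta|>1/2$ on $Q_j$ for all but at most $C_1n$ indices $j$.
Each remaining $j\in F$ satisfies $q_j(|\Theta|^2\mu)\ge2C_0t^2$.
Thus \eqref{eq:mean} gives $2(|F|-C_1n)\le|F|$.
It follows that $F_0$ is finite and $|F_0|\le2C_1n$.
The first assertion now follows from \eqref{eq:cells}.

Next choose $\Theta$ as in \eqref{eq:mean} for $F=F_0$, and put
\[
l_j=\bigl\lfloor t^{-2}q_j(|\Theta|^2\mu)\bigr\rfloor\quad(j\in F_0),\qquad
\Theta_1=\Theta\prod_{j\in F_0}\sigma_{a_j}^{l_j}.
\]
Since $\sum_jl_j\le C_0|F_0|\le Cn$, we have $\Theta_1\in\cB_{Cn}$.
On $Q_j$ we have $|\sigma_{a_j}|\le\tanh r<1$.
Hence
\[
q_j(|\Theta_1|^2\mu)\le(\tanh r)^{2l_j}(l_j+1)t^2\le Ct^2,\qquad j\in F_0 .
\]
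For $j\notin F_0$, we have $q_j(|\Theta_1|^2\mu)\le q_j(\mu)\le8C_0t^2$.
By \eqref{eq:cells}, $\sup_jm_j(|\Theta_1|^2\mu)\le Ct^2$.
\end{proof}

\section{Upper estimates and sufficiency}\label{sec:suff}

The upper bound is obtained by restricting $T$ to multiples of a power of a Blaschke product.

\begin{proposition}\label{prop:suff}
If $\sup_jm_j(\mu_T)<\infty$, then $T:H\to L^2(\nu)$ is bounded and $s(T)\preceq\kappa(\mu_T)$.
\end{proposition}

\begin{proof}
Let $\Theta\in\cB_n$ and $f\in H$.
For $z\in Q_j$, the submean inequality gives
\[
|f|_z^2\le C\Delta(a_j)^{-\beta}\int_{B(a_j,R+r+1)}|f|^2\,\dd A_\alpha .
\]
These disks have bounded overlap.
Lemma~\ref{lem:upper} therefore yields
\begin{equation}\label{eq:upper}
\|T(\Theta^Nf)\|^2\le C\int_\D|\Theta(z)|^2|f|_z^2\,\dd\mu_T(z)
\le C\sup_jm_j(|\Theta|^2\mu_T)\,\|f\|_H^2 .
\end{equation}
The choice $\Theta=1$ proves boundedness.
Now apply Lemma~\ref{lem:blaschke}(b) to $\Theta^N\in\cB_{Nn}$.
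The resulting subspace has codimension at most $Cn$.
By \eqref{eq:upper}, the norm of $T$ on it is at most $C\sup_jm_j(|\Theta|^2\mu_T)^{1/2}$.
Taking the infimum over $\Theta$ gives $s_{Cn+1}(T)\le C\kappa_{n+1}(\mu_T)$.
\end{proof}

We turn to the theorems of the introduction, beginning with the general one.

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
If $T$ is bounded, let $t$ decrease to $s_{n+1}(T)$ in Proposition~\ref{prop:nec}.
This gives $\kappa(\mu_T)\preceq s(T)$.
For $n=0$, it says that $\sup_jm_j(\mu_T)\le C\|T\|^2$.
Proposition~\ref{prop:suff} gives the converse statements.

The embedding $J_\mu$ is the case $N=1$, $(X,\nu)=(\D,\mu)$, $u_1=1$, $\varphi_1(z)=z$ of \eqref{eq:T}.
Here $w_1=1$, so the associated measure is $\mu$ itself.
Hence $s(J_{\mu_T})\approx\kappa(\mu_T)$ as well.

Finally, note that
\begin{equation}\label{eq:dilate}
x\preceq y\quad\Longrightarrow\quad x_n\le Cy_{\lceil n/C\rceil}\quad(n\ge1).
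\end{equation}
By Calkin's correspondence \cite[Chapter~2]{Si}, membership in a proper two-sided ideal depends only on the singular values.
The corresponding class of sequences is stable under scalar multiplication, under domination, and under repeating each term $C$ times.
The last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
We compute $\mu_T$ more generally for $Tf=u\cdot(f\circ\varphi)-v\cdot(f\circ\psi)$.
Write $\rho=\rho(\varphi,\psi)$.
By \eqref{eq:w},
\[
w_1=\begin{cases}
|u|,&\rho\ge1/2,\\
\min\bigl\{|u|,\max\{|u-v|,\rho|v|\}\bigr\},&0<\rho<1/2,\\
|u-v|,&\rho=0,
\end{cases}
\]
and $w_2$ is obtained by exchanging $u$ and $v$.
Put
\[
\widetilde w_1=\rho|u|+\min\{|u|,|u-v|\},\qquad
\widetilde w_2=\rho|v|+\min\{|v|,|u-v|\}.
\]
Since $\max\{|u-v|,\rho|v|\}\asymp\max\{|u-v|,\rho|u|\}$, we have $w_k\asymp\widetilde w_k$ where $\rho>0$.
Where $\rho=0$, the two image points coincide and $\widetilde w_1^2+\widetilde w_2^2\asymp|u-v|^2\asymp w_1^2+w_2^2$.
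Thus, for all Borel sets $E$,
\begin{equation}\label{eq:two}
\mu_T(E)\asymp\int_X\bigl(\widetilde w_1^2\,\mathbf 1_E(\varphi)+\widetilde w_2^2\,\mathbf 1_E(\psi)\bigr)\,\dd\nu .
\end{equation}
Comparable measures have termwise comparable sequences $(m_j)$, $\kappa$, and $s(J_\mu)$.
For $u=v=1$ and $\dd\nu=\dd A_\alpha$, the right side of \eqref{eq:two} is the measure in Theorem~\ref{thm:diff}.
Composition operators are bounded on $A^2_\alpha$ \cite{CM}, so Theorem~\ref{thm:sum} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
Part (i) is the first assertion of Proposition~\ref{prop:nec}, with $t$ decreasing to $s_{n+1}(T)$.

For (ii), observe that $(y_{\lceil n/C\rceil})_n$ is a sum of $C$ sequences with rearrangement $y^*$.
By \eqref{eq:dilate}, the relation $\preceq$ therefore implies the corresponding inequality between $\cE$-quasi-norms, up to a constant.
In particular, (i) gives $\|x\|_\cE\lesssim\|T\|_{S_\cE}$.

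Conversely, let $x\in\cE$ and $\theta=\tanh r$, and consider the family $y=(\theta^lx_j)_{j\ge1,\,l\ge0}$.
For $t>y_{n+1}^*$, put $l_j=\#\{l\ge0:\theta^lx_j>t\}$.
Then $\sum_jl_j\le n$, and $\Theta=\prod_j\sigma_{a_j}^{l_j}$ satisfies
\[
m_j(|\Theta|^2\mu_T)^{1/2}\le\theta^{l_j}x_j\le t\qquad\text{for all }j.
\]
Hence $\kappa(\mu_T)\le y^*$, and $s(T)\preceq y^*$ by Proposition~\ref{prop:suff}.
After enumerating the pairs $(j,l)$, we can write $y=\sum_l\theta^lx^{(l)}$, where each $x^{(l)}$ has rearrangement $x^*$.
By the Aoki--Rolewicz theorem \cite[Chapter~1]{KPR}, $\cE$ has an equivalent quasi-norm whose $p$th power is subadditive, for some $0<p\le1$.
Since $\sum_l\theta^{lp}<\infty$ and $\cE$ is complete, the series converges in $\cE$.
Its sum is $y$ because the coordinate functionals are continuous.
Thus $\|T\|_{S_\cE}\lesssim\|y\|_\cE\lesssim\|x\|_\cE$.

For (iii), the case $x=0$ follows from (ii).
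Otherwise all $x_n^*$ are positive, and the hypothesis makes $\|y\|=\sup_ny_n^*/x_n^*$ the quasi-norm of a symmetric quasi-Banach sequence space.
Part (ii) gives $s_n(T)\lesssim x_n^*$.
Part (i) gives $s_n(T)\gtrsim x_{Cn}^*\gtrsim x_n^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardy}]
Let $Tg=\sum_kc_k\varphi_k'\cdot(g\circ\varphi_k)$, so that $(\Phi f)'=Tf'$.
The map $f\mapsto(f(0),f')$ is unitary from $\mathcal D_\alpha$ onto $\mathbb C\oplus A^2_\alpha$.
In these coordinates, $\Phi$ sends $(f(0),f')$ to $((\Phi f)(0),Tf')$.
The first component is a bounded functional of $f$.
Hence $\Phi$ is bounded exactly when $T$ is.
In that case $T$ is a compression of $\Phi$, and $\Phi-(0\oplus T)$ has rank at most one.
Therefore
\begin{equation}\label{eq:interlace}
s_{n+1}(\Phi)\le s_n(T)\le s_n(\Phi),\qquad n\ge1 .
\end{equation}
Theorems~\ref{thm:sum} and~\ref{thm:ideal} now give the assertions for $\mathcal D_\alpha$.
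Passing from $\mathcal D_1$ to $H^2$ changes the singular values by bounded factors, and \eqref{eq:hardy} is \eqref{eq:two} with $u=\varphi'$ and $v=\psi'$.
\end{proof}

Two simple pairs of symbols explain the form of the results.
If $\varphi$ and $\psi$ are distinct constants, then $s_2(C_\varphi-C_\psi)=0$.
On the other hand, $\kappa_2(\mu)>0$, since $|\Theta(\varphi)|+|\Theta(\psi)|\ge\rho(\varphi,\psi)$ for every $\Theta\in\cB_1$.
So the dilation of the index in Theorem~\ref{thm:diff} cannot be omitted.
If $\varphi(z)=z/2$ and $\psi=0$, then $s_n(C_\varphi-C_\psi)=2^{-n}$, while only finitely many $m_j(\mu)$ are nonzero.
So Theorem~\ref{thm:ideal}(i) cannot be reversed, and $\kappa(\mu)$ cannot be replaced by the rearranged densities.

We end with a computation on the Hardy space; compare the estimates for differences of noncompact composition operators in \cite{BGS}.
Let $\eta>2$, and let
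\[
\varphi(z)=\frac{1+z}2,\qquad \psi(z)=\varphi(z)+\delta(1-z)^\eta,
\]
with $\delta>0$ small.
Constants may now depend on $\eta$ and $\delta$.
We claim that
\begin{equation}\label{eq:example}
s_n(C_\varphi-C_\psi)\asymp n^{2-\eta}\qquad\text{on }H^2 .
\end{equation}
The identity $\Delta(\varphi(z))=\frac12\Delta(z)+|1-\varphi(z)|^2$ shows that $|\psi-\varphi|\le\Delta(\varphi)/4$ for small $\delta$.
Hence $\psi$ is a self-map of $\D$, $\rho(\varphi,\psi)\le1/3$, and $\rho(\varphi,\psi)\asymp|1-\varphi|^\eta/\Delta(\varphi)$.
Also $|\varphi'|\asymp|\psi'|\asymp1$ and $|\varphi'-\psi'|\lesssim\rho(\varphi,\psi)$.
Both integrands in \eqref{eq:hardy} are thus comparable to $\rho(\varphi,\psi)^2$.
Put $x_j=m_j(\mu)^{1/2}$.
By the same identity and \eqref{eq:comp}, $x_j=0$ unless $\Delta(a_j)\ge c|1-a_j|^2$, and
\[
x_j\lesssim\frac{|1-a_j|^\eta}{\Delta(a_j)}.
\]
The reverse inequality holds when $\Delta(a_j)\ge C|1-a_j|^2$, because then $B(a_j,r)\subset\varphi(\D)$ and $\Delta(z)\asymp\Delta(a_j)$ on $\varphi^{-1}(B(a_j,r))$.

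The set $\{z:\Delta(z)\ge c|1-z|^2,\ |1-z|\ge c/n\}$ has invariant area $O(n)$.
Thus $x_j\lesssim n^{2-\eta}$ for all but $O(n)$ indices.
For a large fixed $M$ and all large $n$, the set
\[
\{z:1/n\le|1-z|\le2/n,\ \ Mn^{-2}\le\Delta(z)\le2Mn^{-2}\}
\]
has invariant area at least $cn$, and $x_j\asymp n^{2-\eta}$ whenever $Q_j$ meets it.
Hence $x_n^*\asymp n^{2-\eta}$.
Theorem~\ref{thm:ideal}(iii) and \eqref{eq:interlace} give \eqref{eq:example}.

\end{document}
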